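\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Escape rate and commutators]{Nonnegative Ricci curvature, escape rate, and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan proved that an open manifold with nonnegative Ricci curvature and zero escape rate has a virtually abelian fundamental group. We give a short proof of this theorem, which follows two elements of the fundamental group into a single asymptotic cone. The same argument proves Pan's later theorem on the escape rate gap.
\end{abstract}

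\maketitle

By the splitting theorem of Cheeger and Gromoll \cite{CG}, a closed manifold with $\mathrm{Ric}\ge 0$ has a virtually abelian fundamental group. This fails for open (complete and non-compact) manifolds: finitely generated subgroups of the fundamental group are still virtually nilpotent \cite{Mil,Gro_poly}, but every finitely generated torsion-free nilpotent group occurs, by a construction of Wei \cite{Wei}. Pan \cite{Pan_escape} discovered that non-abelian nilpotency forces shortest loops to travel far from their base point.

To state his result, let $(M,x)$ be an open manifold with Riemannian universal cover $(\widetilde{M},\tilde{x})$, and put $\Gamma=\pi_1(M,x)$. For each $\gamma\in\Gamma$, fix a shortest loop $c_\gamma$ at $x$ in the class $\gamma$. Its length is $|\gamma|=d(\gamma\tilde{x},\tilde{x})$, and the Hausdorff distance $d_H(x,c_\gamma)$ is the largest distance from $x$ that it reaches.

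\begin{defn}\cite{Pan_escape}
The \textit{escape rate} of $(M,x)$ is
$$E(M,x)=\limsup_{|\gamma|\to\infty}\frac{d_H(x,c_\gamma)}{|\gamma|}.$$
We set $E(M,x)=0$ when $\Gamma$ is finite.
\end{defn}

Our purpose is to give a simpler proof of the main theorem of \cite{Pan_escape}.

\begin{thmA}
An open manifold $(M,x)$ with $\mathrm{Ric}\ge 0$ and $E(M,x)=0$ has a virtually abelian fundamental group.
\end{thmA}

The proof also gives the following stronger statement, which was conjectured in \cite{Pan_escape} and first established in \cite{Pan_gap}.

\begin{thm}\label{gap}
For each $n$ there is $\epsilon(n)>0$ such that Theorem A holds for $n$-manifolds under the weaker hypothesis $E(M,x)\le\epsilon(n)$.
\end{thm}

The proof in \cite{Pan_escape} first determines the orbit of the base point in every equivariant asymptotic cone of $(\widetilde{M},\Gamma)$. This orbit is shown to be geodesic, then to be the product of a Euclidean space and a compact space, and then, by a critical rescaling argument, to have no compact factor. The structure of nilpotent Lie groups of isometries and an induction from \cite[Section 4]{Pan_stable} complete the argument. A quantitative version of this scheme is carried out in \cite{Pan_gap}. A further proof comes from \cite{Pan_nil}, where the nilpotency step is bounded by the Hausdorff dimension of asymptotic orbits; it also rests on critical rescaling.

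We do not study the limit group or its orbits. If $\Gamma$ is not virtually abelian, then a subgroup of finite index carries a nonzero skew-symmetric form $\omega$, which one may think of as area. Among the elements of length at most $R$, we choose a pair $\alpha,\beta$ that maximizes $|\omega(\alpha,\beta)|$. Elementary estimates show that, for suitable large $R$, each of
$$\alpha^k,\qquad \beta^k,\qquad [\alpha^k,\beta^k]$$
has length at least about $kR$ (Proposition \ref{long}). After rescaling by $R^{-1}$ and passing to a limit, the first two bounds produce two isometries that translate lines through a common point. The splitting theorem shows that suitable powers of such isometries almost commute (Lemma \ref{short}), which contradicts the third bound.

Apart from standard compactness theorems and facts on nilpotent groups, we use only the Milnor--Gromov theorem and the Cheeger--Colding splitting theorem. Both are also used in the earlier proofs. The sources of the individual ideas are given in Remark \ref{credit}.

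Section \ref{sec_pre} states the results that we quote. Section \ref{sec_long} constructs $\alpha$ and $\beta$. Section \ref{sec_short} passes to the limit and proves both theorems.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

\noindent\textbf{1.1 Ricci limit spaces and splitting}

Let $(X_i,x_i)$ be complete Riemannian $n$-manifolds with $\mathrm{Ric}\ge 0$. By Gromov's precompactness theorem \cite{Gro_book}, a subsequence converges in the pointed Gromov--Hausdorff sense to a proper geodesic space $(Y,y)$ of Hausdorff dimension at most $n$. If $g_i$ are isometries of $X_i$ with $d(g_ix_i,x_i)$ bounded, then by the Arzel\`a--Ascoli argument a further subsequence converges to an isometry $g$ of $Y$, in the sense that $p_i\to p$ implies $g_ip_i\to gp$. A \textit{line} in $Y$ is an isometric embedding of $\mathbb{R}$.

\begin{thm}\cite{CC}\label{split}
Any such limit $Y$ is isometric to a product $\mathbb{R}^l\times Z$, where $l\ge 0$ and $Z$ contains no line.
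\end{thm}

This is the usual iterated form of the theorem in \cite{CC}, which splits $Y$ along any given line. Indeed, suppose that $Y=\mathbb{R}^l\times Z$, and split $Y$ along a line in $\{0\}\times Z$. The $\mathbb{R}$-fibers of the new splitting stay at bounded distance from that line, so they have constant $\mathbb{R}^l$-coordinates. Thus $\{0\}\times Z$ is a union of fibers, and $Z$ splits off $\mathbb{R}$. The dimension bound stops this process.

\medskip

\noindent\textbf{1.2 Nilpotent groups}

\begin{thm}\cite{Mil,Gro_poly}\label{MG}
If $M$ is complete with $\mathrm{Ric}\ge 0$ and $\pi_1(M)$ is finitely generated, then $\pi_1(M)$ has a nilpotent subgroup of finite index.
\end{thm}

A finitely generated nilpotent group has a torsion-free subgroup $N$ of finite index. By Malcev's theorem, $N$ is a lattice in a simply connected nilpotent Lie group, whose Lie algebra $\mathfrak{n}$ is spanned by $\log N$ (see \cite{Rag} for these facts). We need only the following consequence. Our convention is $[\alpha,\beta]=\alpha^{-1}\beta^{-1}\alpha\beta$.

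\begin{lem}\label{area}
Let $N$ be a finitely generated, torsion-free, non-abelian nilpotent group. Then there are a function $\psi:N\to\mathbb{R}$ and a nonzero skew-symmetric function $\omega:N\times N\to\mathbb{R}$, which is a homomorphism in each variable, such that
$$\psi(\alpha\beta)=\psi(\alpha)+\psi(\beta)+\omega(\alpha,\beta),\qquad \psi([\alpha,\beta])=2\omega(\alpha,\beta)$$
for all $\alpha,\beta\in N$.
\end{lem}

\begin{proof}
Since $\mathfrak{n}$ is nilpotent and non-abelian, there is a linear functional $\lambda$ on $\mathfrak{n}$ that vanishes on $[\mathfrak{n},[\mathfrak{n},\mathfrak{n}]]$ but not on $[\mathfrak{n},\mathfrak{n}]$. Put
$$\psi(\alpha)=\lambda(\log\alpha),\qquad \omega(\alpha,\beta)=\tfrac12\lambda([\log\alpha,\log\beta]).$$
Then $\omega$ is skew-symmetric, and it is nonzero because $\log N$ spans $\mathfrak{n}$. The Baker--Campbell--Hausdorff formula
$$\log(\alpha\beta)\equiv\log\alpha+\log\beta+\tfrac12[\log\alpha,\log\beta] \mod [\mathfrak{n},[\mathfrak{n},\mathfrak{n}]]$$
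gives the first identity and shows that $\omega$ is a homomorphism in each variable. In particular, $\omega(\,\cdot\,,[\alpha,\beta])=0$. Applying $\psi$ to $\alpha\beta=(\beta\alpha)[\alpha,\beta]$, we obtain $\psi([\alpha,\beta])=\psi(\alpha\beta)-\psi(\beta\alpha)=2\omega(\alpha,\beta)$.
\end{proof}

\section{Long commutators in the fundamental group}\label{sec_long}

For a subgroup $N\subseteq\Gamma$, let $N(R)$ be the finite set $\{\gamma\in N: |\gamma|\le R\}$, and let $N(R)^k$ be the set of products of $k$ elements of $N(R)$. The escape rate enters the proof only through the next lemma.

\begin{lem}\label{cut}
Let $k\ge 2$ be an integer, and suppose that $E(M,x)<1/(2k^2)$. If $N$ has finite index in $\Gamma$, then for all sufficiently large $R$,
$$N((k-1)R)\subseteq N(R)^k.$$
\end{lem}

\begin{proof}
Fix $\delta$ with $E(M,x)<\delta<1/(2k^2)$. We have $d_H(x,c_\gamma)\le\delta|\gamma|$ for all but finitely many $\gamma$, and $\Gamma\tilde{x}$ lies within bounded distance of $N\tilde{x}$. Hence there is a constant $C$ such that, for every $\gamma$, the lift of $c_\gamma$ from $\tilde{x}$ to $\gamma\tilde{x}$ stays within distance $\delta|\gamma|+C$ of $N\tilde{x}$.

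Given $\gamma\in N((k-1)R)$, cut this lift into $k$ equal pieces at points $p_0,\dots,p_k$. Choose $\nu_i\in N$ with $d(\nu_i\tilde{x},p_i)\le\delta kR+C$, taking $\nu_0=e$ and $\nu_k=\gamma$. Then $\gamma$ is the product of the $k$ elements $\nu_{i-1}^{-1}\nu_i$, and
$$|\nu_{i-1}^{-1}\nu_i|\le\Big(1-\frac1k+2\delta k\Big)R+2C.$$
Since $2\delta k<1/k$, the right side is at most $R$ when $R$ is large.
\end{proof}

\begin{prop}\label{long}
Let $m\ge 3$ be an integer, and let $(M,x)$ be an open manifold with $\mathrm{Ric}\ge0$ and $E(M,x)<1/(2m^2)$. Suppose that $\Gamma$ is not virtually abelian. Then there are arbitrarily large $R$ for which one can find $\alpha,\beta\in\Gamma(R)$ with
$$\min\big\{|\alpha^{k+1}|,\ |\beta^{k+1}|,\ |[\alpha^k,\beta^k]|\big\}>(k-1)R\qquad\text{for } 3\le k\le m.$$
\end{prop}

\begin{proof}
By Lemma \ref{cut}, $\Gamma(2R)\subseteq\Gamma(R)^3$ for all large $R$. Iterating, we see that some $\Gamma(R)$ generates $\Gamma$. By Theorem \ref{MG}, $\Gamma$ has a finitely generated torsion-free nilpotent subgroup $N$ of finite index, and $N$ is non-abelian by hypothesis. Take $\psi$ and $\omega$ from Lemma \ref{area}, and define
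$$A(R)=\max_{\alpha,\beta\in N(R)}|\omega(\alpha,\beta)|,\qquad P(R)=\max_{\gamma\in N(R)}|\psi(\gamma)|.$$
Fix $R_0>0$ such that $A(R_0)>0$ and the inclusion of Lemma \ref{cut} holds for all $R\ge R_0$ and $3\le k\le m$. Since $\psi(\gamma_1\cdots\gamma_k)=\sum_i\psi(\gamma_i)+\sum_{i<j}\omega(\gamma_i,\gamma_j)$, we have
\begin{equation}\label{product}
|\psi(\gamma)|\le kP(R)+\tbinom{k}{2}A(R)\qquad\text{for }\gamma\in N(R)^k.
\end{equation}

\textbf{Claim:} There are arbitrarily large $R$ with $P(R)\le 4A(R)$.

For $R\ge R_0$ we have
$$P(2R)\le 3P(R)+3A(R),\qquad A(2R)\ge 4A(R).$$
The first inequality follows from \eqref{product} and $N(2R)\subseteq N(R)^3$, and the second from $\omega(\alpha^2,\beta^2)=4\omega(\alpha,\beta)$. Thus the ratio $q=P/A$ satisfies
$$q(2R)-3\le\tfrac34\big(q(R)-3\big).$$
Hence $q(2^iR_0)\le 4$ for all large $i$, which proves the claim.

Take any $R\ge R_0$ as in the claim, write $A=A(R)$, and choose $\alpha,\beta\in N(R)$ with $|\omega(\alpha,\beta)|=A$. Let $3\le k\le m$. By the definition of $A$ and by \eqref{product}, every $\gamma\in N(R)^k$ satisfies
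$$|\omega(\gamma,\beta)|\le kA,\qquad |\omega(\alpha,\gamma)|\le kA,\qquad |\psi(\gamma)|\le\Big(4k+\tbinom k2\Big)A<2k^2A.$$
On the other hand,
$$|\omega(\alpha^{k+1},\beta)|=|\omega(\alpha,\beta^{k+1})|=(k+1)A,\qquad |\psi([\alpha^k,\beta^k])|=2k^2A.$$
So none of $\alpha^{k+1}$, $\beta^{k+1}$, $[\alpha^k,\beta^k]$ belongs to $N(R)^k$. By Lemma \ref{cut}, none of them belongs to $N((k-1)R)$.
\end{proof}

\section{Short commutators in the asymptotic cone}\label{sec_short}

\begin{lem}\label{short}
Let $(Y,y)$ be a pointed Gromov--Hausdorff limit of complete $n$-manifolds with $\mathrm{Ric}\ge 0$. Let $a,b$ be isometries of $Y$ such that $d(a^jy,y)=d(b^jy,y)=j$ for all integers $j\ge 1$. Then
$$\liminf_{k\to\infty}\frac{d(a^kb^ky,\,b^ka^ky)}{k}=0.$$
\end{lem}

\begin{proof}
Let $\sigma$ be a minimal geodesic from $y$ to $ay$. Since $d(a^iy,a^jy)=|i-j|$, the segments $a^j\sigma$, $j\in\mathbb{Z}$, join to form a line through $y$.

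Write $Y=\mathbb{R}^l\times Z$ as in Theorem \ref{split}. The projection of a line of $Y$ to $Z$ is either constant or a reparametrized line, so it is constant. Hence $l\ge 1$, and the slice $\mathbb{R}^l\times\{z\}$ containing a given point is the union of all lines through that point. It follows that isometries of $Y$ permute the slices. The slice $F$ containing $y$ also contains the line constructed above, and in particular $ay$. Therefore $aF=F$.

Identify $(F,y)$ with $(\mathbb{R}^l,0)$. The points $a^jy$ are equally spaced along a straight line, so $a^jy=ju$ for a unit vector $u$. The same reasoning applies to $b$ and gives a unit vector $w$. If $S,T\in O(l)$ are the linear parts of $a|_F$ and $b|_F$, then
$$a^k(v)=S^kv+ku,\qquad b^k(v)=T^kv+kw\qquad\text{for } v\in F.$$
Consequently,
$$d(a^kb^ky,\,b^ka^ky)=k\,\big\|(S^k-I)w-(T^k-I)u\big\|.$$
Because $O(l)\times O(l)$ is a compact group, $(S^k,T^k)\to(I,I)$ along some sequence $k\to\infty$. The lemma follows.
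\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\Gamma$ is not virtually abelian. For each $m\ge 3$, Proposition \ref{long} provides a scale $R_m\ge m$ and elements $\alpha_m,\beta_m\in\Gamma(R_m)$. Along a subsequence,
$$(R_m^{-1}\widetilde{M},\tilde{x},\alpha_m,\beta_m)\overset{GH}\longrightarrow(Y,y,a,b),$$
where $a,b$ are isometries of $Y$ with $d(ay,y)\le 1$ and $d(by,y)\le 1$. Note that $|[\alpha,\beta]|=d(\alpha\beta\tilde{x},\beta\alpha\tilde{x})$ for all $\alpha,\beta\in\Gamma$. Thus the bounds of Proposition \ref{long} become
\begin{equation}\label{limit}
\min\big\{d(a^{k+1}y,y),\ d(b^{k+1}y,y),\ d(a^kb^ky,b^ka^ky)\big\}\ge k-1\qquad\text{for all }k\ge 3.
\end{equation}
For integers $j\ge 1$ and $i\ge 4$, the triangle inequality and \eqref{limit} give
$$j\ge d(a^jy,y)\ge\frac{d(a^{ij}y,y)}{i}\ge j-\frac{2}{i}.$$
Letting $i\to\infty$, we find $d(a^jy,y)=j$. Likewise $d(b^jy,y)=j$. Now Lemma \ref{short} contradicts the third bound in \eqref{limit}.
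\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
If the theorem fails in dimension $n$, then for each $m\ge 3$ there is an open $n$-manifold $(M_m,x_m)$ with $\mathrm{Ric}\ge 0$ and $E(M_m,x_m)<1/(2m^2)$ whose fundamental group is not virtually abelian. Apply Proposition \ref{long} to $M_m$, and repeat the preceding proof with the sequence $(R_m^{-1}\widetilde{M}_m,\tilde{x}_m,\alpha_m,\beta_m)$.
\end{proof}

\begin{rem}
The compact factor that is removed by critical rescaling in \cite{Pan_escape} causes no difficulty here, because the maximality of $|\omega(\alpha,\beta)|$ places the orbit of $\langle a,b\rangle$ in the Euclidean factor of $Y$ from the start. In return, we learn nothing about the orbit of the full limit group. The descriptions of equivariant asymptotic cones in \cite{Pan_escape,Pan_gap,Pan_nil} are results of independent interest that our argument does not recover.
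\end{rem}

\begin{rem}\label{credit}
Lemma \ref{cut} is a variant of the subdivision of minimal loops in \cite[Section 2]{Pan_escape}. The plan of applying the splitting theorem to a blow-down of $\widetilde{M}$ is also from that paper, and the tension between almost translations and the growth of commutators is exploited in \cite[Section 4]{Pan_stable}. The invariance of the Euclidean factor in Lemma \ref{short} goes back to \cite{CG}. The function $\psi$ is the familiar signed area coordinate of a two-step nilpotent group; a reduction to step two is likewise used by Brena and Bru\`e \cite{BB} for Ollivier--Ricci curvature on Cayley graphs. The claim in Proposition \ref{long} follows the usual pattern of bounding an area by repeated subdivision, and choosing a pair of maximal area is the device from the proof of Auerbach's lemma on normed spaces. What we add is Proposition \ref{long} and the observation that it reduces the theorem to Lemma \ref{short}.
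\end{rem}

\end{document}
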